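# A short proof of the Helffer–Kordyukov theorem on spectral gaps near the bottom for hypersurface magnetic wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Kordyukov considered a periodic magnetic Schrödinger operator whose field vanishes to order $k$ on a hypersurface carrying a non-degenerate miniwell. They proved that it has arbitrarily many spectral gaps in a window of length $O(h^{(2k+3)/(k+2)})$ near the bottom of the spectrum. We give a short proof using one two-term test function. It needs no effective Hamiltonian, no second-order perturbation theory and no Agmon estimates, and it shows that the non-degeneracy hypothesis can be dropped. We also reprove their estimate for the bottom of the spectrum, with the sharper remainder that they conjectured.

## 1. Introduction

### Setting

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge2$ with $H^1(M,\mathbb R)=0$. Suppose a discrete group $\Gamma$ acts on $M$ isometrically, properly discontinuously and cocompactly. Let $A$ be a smooth real 1-form such that $B=dA$ is $\Gamma$-invariant. Put

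$$d_A=-ih\,d-A\wedge,\qquad H=d_A^*d_A=(ih\,d+A)^*(ih\,d+A)\quad\text{on }L^2(M).$$

Since $M$ is complete, $H$ is essentially self-adjoint on $C_c^\infty(M)$ [15]. A *gap* is a connected component of $\mathbb R\setminus\sigma(H)$. We use the following two hypotheses from [10].

**(W)** The field $B$ has no zero on the boundary of some fundamental domain $\Omega$. As usual, $\Omega$ is open and relatively compact, its translates are disjoint, and their closures cover $M$.

**(Z)** In some open set, the zero set of $B$ is a nonempty smooth two-sided hypersurface $S$, and $C^{-1}d(x,S)^k\le|B(x)|\le C\,d(x,S)^k$ there, for an integer $k\ge1$.

Let $t$ be the signed distance to $S$. Define a 1-form $\omega$ on $S$ by $\iota_{\partial_t}B=t^k\omega+O(t^{k+1})$. This is the form $\omega_{0,1}$ of [10], and it vanishes nowhere (see §2).

Write $D=-i\partial$ and $T(\tau)=\tau^{k+1}/(k+1)$. Let $\mu(\alpha)$ be the lowest eigenvalue of

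$$Q_\alpha=D_\tau^2+(\alpha-T(\tau))^2\quad\text{on }L^2(\mathbb R),$$

and let $\nu=\inf_{\alpha\in\mathbb R}\mu(\alpha)$. For $\beta>0$ put

$$E_h(\beta)=\nu\,\beta^{\frac2{k+2}}h^{\frac{2k+2}{k+2}}.$$

### Previous results

The model goes back to Montgomery [13] and Helffer–Mohamed [11]. Let $\beta=\inf_S|\omega|$. The main theorem of Helffer and Kordyukov [10, Theorem 1.3] assumes (W), (Z), and that $|\omega|$ attains the value $\beta$ at a non-degenerate minimum. It states that for each $N$ there is $b_N>0$ such that, for small $h$, there are at least $N$ gaps in

$$\big[E_h(\beta),\,E_h(\beta)+b_Nh^{\frac{2k+3}{k+2}}\big].$$

Their proof expands the rescaled operator through three orders, solves a Grushin problem, and computes an effective harmonic oscillator. It then applies a gap criterion [8] that rests on the tunnelling estimates of [7]. It treats two cases, according to whether the minimum of $\mu$ is degenerate. The degenerate case has since been excluded [12, 5].

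When $S$ is the whole zero set, [10, Theorem 1.2] also gives

$$\inf\sigma(H)=E_h(\beta)+O\big(h^{\frac{6k+8}{3(k+2)}}\big).$$

The authors conjecture a lower bound with remainder $O(h^{\frac{2k+3}{k+2}})$ when there is a unique non-degenerate miniwell.

Later work gives finer information in more special settings. Dombrowski–Raymond [3] obtained complete eigenvalue expansions in the plane for $k=1$ and a unique non-degenerate miniwell. Bonnaillie-Noël–Hérau–Raymond [2] developed Born–Oppenheimer and WKB expansions under non-degeneracy assumptions. Benedetto [1] treated energy windows of size $h^{4/3}$ in the plane, for $k=1$, by operator-valued pseudodifferential calculus. All of these pass through an effective operator. Shen [14] treats the ground state energy for much more general vanishing fields in Euclidean domains, with a larger remainder.

### Results

**Theorem 1.** *Assume (W) and (Z). Let $x_1\in S$ be any critical point of $|\omega|$, and let $\beta=|\omega(x_1)|$. There are $b,c>0$ such that, for every integer $N\ge1$ and every $0<h<cN^{-2k-4}$, the interval*

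$$\big[E_h(\beta),\ E_h(\beta)+bN^2h^{\frac{2k+3}{k+2}}\big]$$

*contains at least $N$ gaps of $\sigma(H)$.*

Taking $x_1$ to be a minimum point gives [10, Theorem 1.3], without its non-degeneracy hypothesis.

**Theorem 2.** *Let $M$ be as above, or let $M$ be any closed Riemannian manifold of dimension $n\ge 2$. Assume (Z), with $S$ the whole zero set of $B$, and let $\beta=\min_S|\omega|$. Then*

$$\inf\sigma(H)=E_h(\beta)+O\big(h^{\frac{2k+3}{k+2}}\big).$$

*If $M$ is closed, the same formula holds for the $m$-th eigenvalue, for each fixed $m$.*

This contains Theorems 1.2 and 1.4 of [10]. It also proves the conjectured lower bound in all dimensions, with no assumption on the set where $|\omega|$ is minimal. I have not found either theorem in this generality in the literature.

### The idea

Put $\varepsilon=h^{1/(k+2)}$ and measure energy in units of $\varepsilon^{2k+2}$, with $\beta=1$. The window is then $[\nu,\nu+b_N\varepsilon]$. In [10], points of the spectrum are located up to $o(\varepsilon)$, and this is what requires the effective operator.

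Since $b_N$ is at our disposal, that precision is unnecessary. We show that *every* energy $\nu+x^2\varepsilon\le\nu+1$, with $x\ge0$, lies within $C(1+x)\varepsilon$ of the spectrum. The energy grows quadratically in $x$ and the error only linearly, so we obtain as many separated points of the spectrum as we wish. All terms of order $\varepsilon$ in the operator can therefore be discarded without being computed. Gaps between these points exist because the low spectrum has very small measure.

This observation is the new step, and the ingredients are classical.

- Tuning the energy by the momentum $\alpha$ is done in [9, Lemma 2.1]. The error there is $O(\varepsilon^{2/3})$, which is larger than our window.
- Our first-order corrector is the usual Feynman–Hellmann one, as in [4, 10, 2].
- Lemma 3(b) is a case of Glaeser's inequality [6].
- Obtaining gaps from quasimodes and a thin spectrum is the scheme of [7]. We replace its weighted resolvent estimates by a short iteration.

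Apart from essential self-adjointness, we use only textbook facts: the spectral theorem, the min–max principle, Weyl's bound for the Dirichlet Laplacian, and basic properties of one-dimensional Schrödinger operators. Theorem 1 is proved in §§2–4 and Theorem 2 in §5.

## 2. Preliminaries

**Normalization.** Replacing $(h,A)$ by $(h/\beta,A/\beta)$ divides $H$ by $\beta^2$ and $\omega$ by $\beta$. Moreover $\beta^2E_{h/\beta}(1)=E_h(\beta)$. So we assume $\beta=1$ from now on, and set

$$\varepsilon=h^{\frac1{k+2}},\qquad L=\varepsilon^{-2k-2}H.$$

Throughout, $h$ is small and constants do not depend on $h$.

**Gauge.** Let $s=(s_1,\dots,s_{n-1})$ be local coordinates on $S$, and let $(t,s)$ be the associated Fermi coordinates on a small box. Put $A_j=\int_0^tB(\partial_t,\partial_{s_j})\,dt'$. The 2-form $B-d(\sum A_jds_j)$ is closed and has no $dt$ component, so it is independent of $t$. It vanishes at $t=0$, hence everywhere on the box. After a gauge transformation on the box, we may therefore assume

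$$A=\sum_{j=1}^{n-1}A_j\,ds_j,\qquad A_j=T(t)\,\omega_j(s)+t^{k+2}R_j(t,s),\tag{1}$$

with $R_j$ smooth. In particular $B=t^kdt\wedge\omega+O(t^{k+1})$, so $\omega$ has no zeros by (Z).

**The one-dimensional operator.** The operator $Q_\alpha$ has compact resolvent, and its lowest eigenvalue $\mu(\alpha)>0$ is simple. By analytic perturbation theory [16, Chapter VII], $\mu(\alpha)$ and the positive normalized eigenfunction $u_\alpha$ are analytic in $\alpha$. Write $\dot u_\alpha=\partial_\alpha u_\alpha$. Differentiating the eigenvalue equation gives

$$(Q_\alpha-\mu(\alpha))\,\dot u_\alpha+2(\alpha-T)\,u_\alpha=\mu'(\alpha)\,u_\alpha.\tag{2}$$

For bounded $\alpha$, the functions $u_\alpha$ and $\dot u_\alpha$ stay in a bounded subset of the Schwartz space. Indeed, the potential tends to $+\infty$ uniformly for such $\alpha$. The maximum principle therefore gives uniform exponential decay, first of $u_\alpha$ and then, by (2), of $\dot u_\alpha$. The differential equations give the same for their $\tau$-derivatives.

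**Lemma 3.**

(a) *$\mu(\alpha)\to\infty$ as $|\alpha|\to\infty$. Hence $\nu>0$ and $\mu(\mathbb R)=[\nu,\infty)$.*

(b) *$\mu'(\alpha)^2\le4(\mu(\alpha)-\nu)$ for all $\alpha$.*

*Proof.* (a) Suppose $\mu(\alpha)\le R$. Then $\|u_\alpha\|_\infty^2\le\|u_\alpha\|\,\|D_\tau u_\alpha\|\le\sqrt R$. Also, at least half of the mass of $u_\alpha^2$ lies in the set $J=\{(\alpha-T)^2\le2R\}$. Hence $|J|\ge1/(2\sqrt R)$. But $|J|\to0$ as $|\alpha|\to\infty$, because $|T'(\tau)|=|\tau|^k\to\infty$. So $\{\mu\le R\}$ is bounded.

(b) Pairing (2) with $u_\alpha$ gives $\mu'(\alpha)=2\langle(\alpha-T)u_\alpha,u_\alpha\rangle$. Hence, for all real $r$,

$$\nu\le\langle Q_{\alpha+r}u_\alpha,u_\alpha\rangle=\mu(\alpha)+r\mu'(\alpha)+r^2.$$

Take $r=-\mu'(\alpha)/2$. ∎

## 3. Every energy just above $\nu$ is close to the spectrum

This section is local. It uses neither (W) nor periodicity, so it also applies to closed manifolds.

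**Proposition 4.** *Suppose $|\omega|$ has a critical point $x_1$ with $|\omega(x_1)|=1$. There are $C_0\ge1$ and $h_0>0$ such that, for $0<h<h_0$ and $0\le\delta\le1$,*

$$\operatorname{dist}(\nu+\delta,\sigma(L))\le C_0\big(\sqrt{\varepsilon\delta}+\varepsilon\big).$$

*Proof.* By Lemma 3(a) we can choose $\alpha$, in a fixed compact set, with $\mu(\alpha)=\nu+\delta$. By Lemma 3(b), $|\mu'(\alpha)|\le2\sqrt\delta$.

*Coordinates.* Let $s$ be geodesic normal coordinates on $S$ centred at $x_1$, rotated so that $\omega(x_1)=ds_1$. In the coordinates $(t,s)$, the inverse metric and the volume density $\rho$ satisfy

$$(g^{ab})=I+O(|t|+|s|^2),\qquad\rho=1+O(|t|+|s|^2).\tag{3}$$

For $j\ge2$ we have $\omega_j=O(|s|)$, so $|\omega|^2=\omega_1^2+O(|s|^2)$. Since $x_1$ is a critical point, it follows that

$$\omega_1=1+O(|s|^2),\qquad\omega_j=O(|s|)\quad(j\ge2).\tag{4}$$

*Rescaling.* Put $t=\varepsilon\tau$ and $s=\sqrt\varepsilon\,y$. Let $\mathcal O(\varepsilon^p)$ denote $\varepsilon^p$ times a differential operator in $(\tau,y)$, of bounded order, with the following property: on the rescaled box, its coefficients and each of their derivatives are bounded by polynomials in $(\tau,y)$, uniformly in $\varepsilon$ and $\alpha$.

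Then $\mathcal O(\varepsilon^p)\mathcal O(\varepsilon^q)=\mathcal O(\varepsilon^{p+q})$. An operator $\mathcal O(\varepsilon^p)$ maps a bounded set of Schwartz functions to functions whose $L^2$ norm on the rescaled box is $O(\varepsilon^p)$.

Conjugate the components $\varepsilon^{-k-1}hD_t$ and $\varepsilon^{-k-1}(hD_{s_j}-A_j)$ of $\varepsilon^{-k-1}d_A$ by $e^{i\alpha s_1/\varepsilon}$. By (1), (4) and Taylor's formula, they become

$$P_0=D_\tau,\qquad P_1=\alpha-T(\tau)+\sqrt\varepsilon\,D_{y_1}+\mathcal O(\varepsilon),\qquad P_j=\mathcal O(\sqrt\varepsilon)\quad(j\ge2).$$

By (3), $(g^{ab})=I+\mathcal O(\varepsilon)$ and $\rho=1+\mathcal O(\varepsilon)$. Therefore $\widetilde L=e^{-i\alpha s_1/\varepsilon}Le^{i\alpha s_1/\varepsilon}$ is given by

$$\widetilde L=\rho^{-1}\sum_{a,b=0}^{n-1}P_a\,\rho\,g^{ab}P_b=Q_\alpha+2\sqrt\varepsilon\,(\alpha-T)D_{y_1}+\mathcal O(\varepsilon).\tag{5}$$

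*The test function.* Fix $f\in C_c^\infty(\mathbb R^{n-1})$ with $\|f\|=1$, and put

$$v(\tau,y)=u_\alpha(\tau)f(y)+\sqrt\varepsilon\,\dot u_\alpha(\tau)\,D_{y_1}f(y).$$

These functions form a bounded set of Schwartz functions. By (2),

$$\big(Q_\alpha+2\sqrt\varepsilon(\alpha-T)D_{y_1}-\mu(\alpha)\big)v=\sqrt\varepsilon\,\mu'(\alpha)\,u_\alpha D_{y_1}f+2\varepsilon(\alpha-T)\,\dot u_\alpha D_{y_1}^2f.\tag{6}$$

Let $\zeta(t)$ be a fixed cutoff with small support, equal to 1 near $t=0$. For small $\varepsilon$, the function $w=\zeta(\varepsilon\tau)v$ is compactly supported in the rescaled box, and $\|w\|\ge\frac12$. Since $\zeta(\varepsilon\tau)=1+\mathcal O(\varepsilon)$, formulas (5) and (6) give

$$\|(\widetilde L-\nu-\delta)w\|\le C\big(\sqrt\varepsilon\,|\mu'(\alpha)|+\varepsilon\big)\le C'\big(\sqrt{\varepsilon\delta}+\varepsilon\big)\|w\|.$$

These norms are taken in $L^2(d\tau\,dy)$. The Riemannian measure is a constant multiple of $\rho\,d\tau\,dy$, and $\rho$ is bounded above and below. So the same inequality, with another constant, holds for $L$ and $e^{i\alpha s_1/\varepsilon}w$ in $L^2(M)$. The spectral theorem finishes the proof. ∎

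**Corollary 5.** *Let $K=4C_0$. If $h<h_0$, $N\ge1$ and $4K^2N^2\varepsilon\le1$, then $\sigma(L)$ contains points*

$$\nu<z_1<\dots<z_{N+1}\le\nu+6K^2N^2\varepsilon\qquad\text{with}\qquad z_{j+1}-z_j\ge\varepsilon.$$

*Proof.* For $1\le j\le N+1$, apply Proposition 4 with $\delta=K^2j^2\varepsilon\le1$. This gives $z_j\in\sigma(L)$ with

$$|z_j-\nu-K^2j^2\varepsilon|\le C_0(Kj+1)\varepsilon\le\tfrac12K^2j\varepsilon.$$

Hence $z_1>\nu$ and $z_{j+1}-z_j\ge\frac12K^2(2j+1)\varepsilon\ge\varepsilon$. Finally, $z_{N+1}-\nu\le\frac32K^2(N+1)^2\varepsilon\le6K^2N^2\varepsilon$. ∎

## 4. The low spectrum has small measure

We use two standard facts. The first is the IMS identity, which follows by integration by parts. For real smooth $\phi$ and $u\in C_c^\infty(M)$,

$$\|d_A(\phi u)\|^2=\operatorname{Re}\langle Hu,\phi^2u\rangle+h^2\|u\,d\phi\|^2.\tag{7}$$

The second is the commutator bound (compare [11]). For each $a>0$ there is $c_a>0$ such that, for small $h$,

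$$\|d_Au\|^2\ge c_ah\|u\|^2\qquad\text{if }u\in C_c^\infty(M)\text{ is supported in }\{|B|\ge a\}.\tag{8}$$

To prove it, note that $d_Ad_Au=ih\,uB$. Since $B$ and $\nabla B$ are bounded, we also have $|d_A^*(uB)|\le C(|d_Au|+h|u|)$. Thus

$$h\|uB\|^2=|\langle d_Au,d_A^*(uB)\rangle|\le C'\big(\|d_Au\|^2+h^2\|u\|^2\big),$$

and (8) follows.

**Proposition 6.** *Assume (W). There is $c_0>0$ such that $\sigma(H)\cap[0,c_0h]$ has Lebesgue measure $O(h^p)$ for every $p$.*

*Proof.* Let $3a=\min_{\partial\Omega}|B|$ and $c_0=c_a/2$. Choose $\chi:M\to[0,1]$, a smooth function of $|B|^2$, equal to 0 where $|B|\le a$ and to 1 where $|B|\ge2a$. By periodicity, its derivatives are bounded. Fix an integer $m\ge2$. The constants below may depend on $m$.

Let $E\in\sigma(H)\cap[0,c_0h]$. Choose $u\in C_c^\infty(M)$ with $\|u\|=1$ and $\|(H-E)u\|\le h^{m+1}$. For $1\le j\le m$, (8) and (7) give

$$2c_0h\|\chi^ju\|^2\le\|d_A(\chi^ju)\|^2\le c_0h\|\chi^ju\|^2+h^{m+1}+Ch^2\|\chi^{j-1}u\|^2.$$

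By induction on $j$,

$$\|\chi^ju\|^2\le Ch^j,\qquad\|d_A(\chi^ju)\|^2\le Ch^{j+1}\qquad(1\le j\le m).$$

The Leibniz rule gives the pointwise bound

$$|[H,\chi^m]u|\le C\big(h\,|d_A(\chi^{m-1}u)|+h^2|\chi^{m-2}u|\big).$$

Hence $v=(1-\chi^m)u$ satisfies $\|v\|\ge\frac12$ and $\|(H-E)v\|\le Ch^{m/2}$.

The function $v$ is compactly supported in the disjoint union of the sets $\gamma\Omega$, $\gamma\in\Gamma$. Each form $\gamma^*A-A$ is closed, hence exact. So the Dirichlet realizations of $H$ on these sets are all unitarily equivalent to the one on $\Omega$, which we call $H_\Omega$. The spectral theorem for their direct sum gives

$$\operatorname{dist}(E,\sigma(H_\Omega))\le Ch^{m/2}.$$

For $\psi\in C_c^\infty(\Omega)$ we have $\|d_A\psi\|^2\ge\frac12h^2\|d\psi\|^2-C\|\psi\|^2$. The Dirichlet Laplacian on $\Omega$ has $O(\Lambda^{n/2})$ eigenvalues below $\Lambda$. By min–max, $H_\Omega$ therefore has $O(h^{-n})$ eigenvalues in $[0,1]$. So $\sigma(H)\cap[0,c_0h]$ has measure $O(h^{m/2-n})$, and $m$ is arbitrary. ∎

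**Proof of Theorem 1.** If $c$ is small enough and $h<cN^{-2k-4}$, then Corollary 5 applies. Consider the $N$ intervals

$$[\varepsilon^{2k+2}z_j,\ \varepsilon^{2k+2}z_{j+1}],\qquad1\le j\le N.$$

They have disjoint interiors, and their endpoints belong to $\sigma(H)$. They lie in the interval of the theorem, with $b=6K^2$.

Each has length at least $\varepsilon^{2k+3}\ge h^2$ and lies in $[0,(\nu+2)\varepsilon^kh]$. Decrease $c$, independently of $N$, so that $(\nu+2)\varepsilon^k\le c_0$ and so that $\sigma(H)\cap[0,c_0h]$ has measure less than $h^2$. This is possible by Proposition 6. Then each interval contains a point outside $\sigma(H)$. Since its endpoints lie in $\sigma(H)$, it contains the whole gap around that point. ∎

## 5. The bottom of the spectrum

We now prove Theorem 2. The set $S$ is compact modulo $\Gamma$, where $\Gamma$ is trivial in the closed case. So $|\omega|$ attains its minimum, which we have normalized to 1. Corollary 5 gives all the upper bounds. It remains to show that

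$$\langle Lu,u\rangle\ge(\nu-C\varepsilon)\|u\|^2\qquad(u\in C_c^\infty(M)).\tag{9}$$

We change the normal variable so that one component of $A$ is exactly $T$. A related rescaling serves as a normal form in [3]. After this change, no $h$-dependent localization is needed.

**Step 1: a flat inequality.** On $\mathbb R^n$, with coordinates $(r,s)$, put

$$e(v)=\varepsilon^{-2k-2}\big(|hD_rv|^2+|(hD_{s_1}-T(r))v|^2\big),\qquad\ell(r)=\sqrt{r^2+\varepsilon^2}.$$

We claim that, for $v\in C_c^\infty(\mathbb R^n)$ and with Lebesgue measure,

$$\nu\int|v|^2\le\int e(v),\qquad\int\ell\,|v|^2\le C\varepsilon\int e(v).\tag{10}$$

Take the Fourier transform in $s_1$ and put $r=\varepsilon\tau$. With $\langle\tau\rangle=\sqrt{1+\tau^2}$, the claims reduce to the form inequalities $\nu\le Q_\alpha$ and $\langle\tau\rangle\le CQ_\alpha$, uniformly in $\alpha\in\mathbb R$.

The first is the definition of $\nu$. For the second, let $\theta=\tau^k/\langle\tau\rangle^k$. Both $\theta$ and $\theta'$ are bounded, so for $\psi\in C_c^\infty(\mathbb R)$,

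$$\int\theta\,T'|\psi|^2=\int(\alpha-T)\big(\theta|\psi|^2\big)'\le C\big(\langle Q_\alpha\psi,\psi\rangle+\|\psi\|^2\big).$$

Since $\langle\tau\rangle\le C(1+\theta T')$ and $Q_\alpha\ge\nu>0$, the claim follows.

**Step 2: (9) holds near each point of $S$.** By the flow-box theorem, choose coordinates $s$ on $S$ in which $\partial_{s_1}$ is the unit vector field $\omega^\sharp/|\omega|$. By (1), $A_1=T(t)F(t,s)$, where $F$ is smooth and $F(0,s)=|\omega(s)|\ge1$. Put $r=tF^{1/(k+1)}$. Then $(r,s)$ are coordinates near the point, and

$$A=T(r)\,ds_1+\sum_{j\ge2}A_j\,ds_j.$$

Along $S$, the new coordinate fields $\partial_r$ and $\partial_{s_1}$ are orthogonal, with lengths $|\omega|^{-1/(k+1)}\le1$ and $1$. So their Gram matrix is at most $(1+\kappa|r|)I$ nearby, for some $\kappa>0$. Hence

$$e(u)\le(1+\kappa|r|)\,\varepsilon^{-2k-2}|d_Au|^2.$$

Shrink the chart, independently of $h$, so that $\kappa\ell\le\frac12$ on it for small $h$. Let $\rho\,dr\,ds$ be the Riemannian measure, and put $W=\sqrt\rho\,(1-\kappa\ell)$. Since $(1-\kappa\ell)^2(1+\kappa|r|)\le1$, every $u$ supported in the chart satisfies

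$$\int W^2e(u)\,dr\,ds\le\langle Lu,u\rangle.$$

The second derivatives of $W$ are $O(1/\varepsilon)$, and $\varepsilon^{-2k-2}h^2=\varepsilon^2$. Integration by parts therefore gives

$$\int e(Wu)=\int W^2e(u)-\varepsilon^2\int W\,(\partial_r^2W+\partial_{s_1}^2W)\,|u|^2\le\langle Lu,u\rangle+C\varepsilon\|u\|^2.$$

On the other hand, $(1-x)^{-2}\le1+6x$ for $0\le x\le\frac12$. So (10) gives

$$\nu\|u\|^2\le\nu\int(1+6\kappa\ell)\,|Wu|^2\le(1+C\varepsilon)\int e(Wu).$$

Together, the last two inequalities prove (9) for $u$ supported in the chart.

**Step 3: gluing.** Near a point outside $S$, (8) gives $\langle Lu,u\rangle\ge c\,\varepsilon^{-k}\|u\|^2$, which is stronger than (9) for small $h$. So every point of $M$ has a neighbourhood, independent of $h$, on which (9) holds. By gauge equivalence, (9) holds with the same constant on all $\Gamma$-translates of that neighbourhood.

Finitely many such neighbourhoods, together with their translates, cover $M$. Take a subordinate periodic partition of unity $\sum\phi_i^2=1$, independent of $h$. Then $\sum|d\phi_i|^2$ is bounded, and summing (7) gives

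$$\langle Lu,u\rangle=\sum_i\langle L\phi_iu,\phi_iu\rangle-\varepsilon^2\sum_i\|u\,d\phi_i\|^2\ge(\nu-C\varepsilon)\|u\|^2.$$

This proves (9), and hence Theorem 2. ∎

**Remark.** The method does not compute the coefficient of $h^{(2k+3)/(k+2)}$ in individual approximate eigenvalues, as [10, Theorem 4.1] does at a non-degenerate miniwell. Nor do we claim that the growth $b_N=bN^2$ is optimal. The gap theorem of [10] asserts neither, and avoiding that coefficient is what makes the proof short.
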